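\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\SSS}{\mathsf{SSS}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\rmW}{\mathrm W}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
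\newtheorem{definition}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}

\title{Fusion and braiding of superselection sectors via unitary creation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The article [arXiv:2609.20725] proved that Connes fusion of superselection sectors recovers the braided $\rmW^*$-tensor category of localized sectors of a net on a geometric poset, and it computed this category for 2D braided quantum spin systems.
We give simpler proofs of both theorems.
The net acts on a fusion by one formula, and each coherence axiom is tested on a single unitary.
For the spin systems, we work directly with the infinite tensor product of the generating object, where the braiding is a short computation.
\end{abstract}

\maketitle

\section{Introduction}

In the superselection theory of Doplicher, Haag and Roberts \cite{DHR}, a charge is a representation of the observables which looks like the vacuum outside a chosen region.
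Haag duality turns such representations into endomorphisms, which can be composed and braided.
The method applies to conformal nets \cite{GF} and to quantum spin systems \cite{Naa,Oga}.
The article \cite{BBC} treats both at once, starting from a net $(A_p)_{p\in\cP}$ of von Neumann algebras on a Hilbert space $H$, indexed by a poset with an order-reversing involution.
Under geometric axioms on $\cP$, the sectors localized in $p$ form a braided $\rmW^*$-tensor category $(\SSS_p,\circ_p)$.

Connes fusion gives a tensor product of sectors which need not be localized.
Wassermann \cite{Was} used it for loop groups, and Gui \cite{Gui} developed it for conformal nets and compared it with the endomorphism picture.
Faurot, Li, Penneys and Sherman \cite{FLPS} recently defined Connes fusion $\boxtimes_p$ on the category $\SSS$ of all sectors of a $\cP$-net, and they proved the following theorem.

\begin{thmalpha}[{\cite[Thm.~A]{FLPS}}]\label{thm:A}
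Let $A$ be a net on an involutive poset $\cP$ satisfying \ref{GA1}--\ref{GA3}, and fix $p\in\cP$ with a splitting.
Then $(\SSS,\boxtimes_p)$ is a braided $\rmW^*$-tensor category, and the inclusion $(\SSS_p,\circ_p)\to(\SSS,\boxtimes_p)$ is an equivalence of braided $\rmW^*$-tensor categories.
\end{thmalpha}

Their application concerns the net which Jones, Naaijkens and Penneys \cite{JNP} built on $\bbZ^2$ from a unitary braided fusion category $\cB$.
Its sectors were identified in \cite{JNP} as a $\rmW^*$-category, leaving the fusion and braiding open.

\begin{thmalpha}[{\cite[Thm.~B]{FLPS}}]\label{thm:B}
Let $A$ be the 2D braided categorical net of a unitary braided fusion category $\cB$ and a strong tensor generator $X$.
The $\rmW^*$-equivalence $\cK\colon\Hilb(\cB)^{\rm op}\to\SSS(A)$ of \cite{JNP} has a unitary tensorator making it a braided monoidal equivalence.\footnote{The braiding on $\SSS(A)$ is defined by an ordered pair of disjoint cones, and exchanging them reverses it. The theorem refers to the appropriate order; see Remark~\ref{rem:choices} and \S\ref{sec:application}.}
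\end{thmalpha}

In this article, we give simpler proofs of both theorems.
The proof of Theorem~\ref{thm:A} in \cite{FLPS} uses left, right and two-sided fusions, transports actions among them along zig-zags, and compares four kinds of transport.
Our proof uses one fusion space.
Given sectors $(K,\pi)$ and $(L,\sigma)$, an $A_{p'}$-linear unitary $v\colon H\to L$ has a \emph{unitary} creation operator $R_v\colon K\to K\boxtimes_pL$.
For suitable $v$, we let $x\in A_q$ act by
\[
R_v\,\pi_q\bigl(v^*\sigma_q(x)v\bigr)\,R_v^*.
\]
Lemma~\ref{lem:transport} shows that this does not depend on $v$, and it is the only zig-zag argument we make.
Applied with a different region in place of $p$, the same lemma shows that the braiding is an intertwiner.
The construction therefore needs neither the mutually disjoint zig-zags nor the reflections of \cite{BBC}.
We also do not assume that $(\SSS_p,\circ_p)$ is a braided tensor category; this follows from the proof.

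For Theorem~\ref{thm:B}, we regard the whole lattice as one object $Y=X^{\otimes\bbZ^2}$ of $\Hilb(\cB)$.
The part of $Y$ in a half-plane or quadrant is unchanged by tensoring with any nonzero object, and this supplies the unitaries $v$.
It replaces the finite-volume tensorators, their passage to the limit, and the separate treatment of multiplicity spaces in \cite{FLPS}.
Our input from \cite{JNP} is the existence of the net and of the equivalence $\cK$, both of which the statement presupposes.

Several ingredients come from earlier work.
The displayed formula is the definition of $\circ_p$ in \cite{BBC}, after \cite{GF}, read on the fusion space, and Lemma~\ref{lem:transport} is a form of the well-definedness argument in \cite[\S3]{BBC}.
Moving a charge away from an observable goes back to \cite{DHR}.
Checking coherence with creation operators is the method of \cite[Ch.~3]{Gui}, and the braiding has the same shape as that of DHR bimodules \cite{Jon}.
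Our structure maps and tensorators are those of \cite{FLPS}, up to the left/right and duality conventions explained below.
The factorization of $Y$ along a cone repackages the type I structure found in \cite{JNP}.

\subsection*{AI use statement}
This article was written by a large language model.

\section{Background}

We follow the setting of \cite{BBC}.
Hilbert spaces are separable, and representations of von Neumann algebras are normal and unital.

\subsection{Geometric axioms}

Let $\cP$ be a poset with an order-reversing involution $p\mapsto p'$.
As in \cite{BBC}, $r$ and $s$ are \emph{disjoint} if $r\le s'$.
A \emph{splitting} of $p$ is an ordered pair of disjoint elements $r,s\le p$.
An element $e$ is a \emph{$q$-indicator} if $e\le q$ or $e\le q'$.
It is \emph{$q$-small} if each of $\{e,q\}$ and $\{e,q'\}$ has an upper bound.
We assume the following.
\begin{enumerate}[label=\textup{(GA\arabic*)}]
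\item\label{GA1} For all $p,q$, there is a $q$-indicator $e\le p$.
\item\label{GA2} Every $p$ has a splitting.
\item\label{GA3} Any two $q$-small $q$-indicators $z_1,z_{n+1}\le p$ are joined by a zig-zag
\[
z_1\le y_1\ge z_2\le\dots\le y_n\ge z_{n+1}
\]
in which each $z_j$ is a $q$-indicator and each $y_j\le p$ is $q$-small.
\end{enumerate}
Anything below a $q$-indicator is again a $q$-indicator.
Moreover, every $q$-indicator $e$ lies above a $q$-small one.
Indeed, say $e\le q$, and let $(e_1,e_2)$ split $e$; then $e_1,q\le q$ and $e_1,q'\le e_2'$.

\subsection{Nets and their sectors}

A representation $K$ of a von Neumann algebra is \emph{absorbing} if $K\oplus L\cong K$ for every representation $L$.
Two absorbing representations $K,L$ are unitarily equivalent, as $K\cong K\oplus L\cong L$.

\begin{definition}
A \emph{$\cP$-net} consists of von Neumann algebras $A_p\subseteq B(H)$, increasing in $p$, such that $A_p'=A_{p'}$ (Haag duality) and $H$ is absorbing for each $A_p$.
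A \emph{superselection sector} $(K,\pi)$ is a family of absorbing representations $\pi_p\colon A_p\to B(K)$ satisfying
\begin{itemize}
\item (isotony) $\pi_q|_{A_p}=\pi_p$ for $p\le q$, and
\item (locality) $\pi_p(A_p)$ commutes with $\pi_{p'}(A_{p'})$.
\end{itemize}
Sectors and the bounded maps which are $A_q$-linear for every $q$ form the $\rmW^*$-category $\SSS$.
\end{definition}

For a sector $(K,\pi)$ and a unitary $u\colon H\to K$, we write
\[
K(p):=\Hom_{A_{p'}}(H,K),\qquad\qquad \pi^u_q:=u^*\pi_q(-)u.
\]
The spaces $K(p)$ increase with $p$, and a morphism $K\to L$ carries $K(p)$ into $L(p)$.
The pair $(H,\pi^u)$ is a sector isomorphic to $(K,\pi)$.

\begin{fact}\label{fact:basic}
The following are used throughout.
\begin{enumerate}
\item $K(p)$ contains a unitary, since $H$ and $K$ are both absorbing for $A_{p'}$.
\item If $f,g\in K(p)$, then $f^*g\in A_{p'}'=A_p$. Hence $K(p)=uA_p$ for any unitary $u\in K(p)$.
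\item Let $u\in K(e)$ be unitary. If $e\le q'$, then $\pi^u_q=\id$. If $e\le q$, then $\pi^u_q(A_q)$ commutes with $\pi^u_{q'}(A_{q'})=A_{q'}$. So $\pi^u_q$ is an endomorphism of $A_q$ whenever $e$ is a $q$-indicator.
\end{enumerate}
\end{fact}

\subsection{Example: the 2D braided categorical net}\label{sec:example}

Fix a unitary braided fusion category $\cB$ with braiding $c$, an object $X\not\cong1$, and an isometry $i\colon1\to X$.
We assume $X$ is a \emph{strong tensor generator}, meaning that one tensor power of $X$ contains all simple objects.\footnote{For any other $X\not\cong1$ containing $1$, replace $\cB$ by the fusion subcategory which $X$ generates. If $X\cong1$, all the algebras below are $\mathbb C$, and there is no net.}
We suppress the associators and unitors of $\cB$.
The completion $\Hilb(\cB)$ is the braided $\rmW^*$-tensor category of sums $\bigoplus_{b\in\Irr(\cB)}H_b\otimes b$ with Hilbert spaces $H_b$.
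Such a sum has endomorphism algebra $\bigoplus_bB(H_b)$.

For finite $S\subset\bbZ^2$, the object $X^{\otimes S}$ has one factor $X$ at each site.
We describe it in coordinates.
Call a linear order on $S$ \emph{admissible} if it lists each row from left to right.
By sliding the sites along their rows, we can make their horizontal coordinates increase in any given admissible order.
Sliding from one such arrangement to another traces out a braid in which lower rows cross over higher rows.\footnote{We draw $c_{x,y}$ with $x$ crossing over $y$. For the mirror convention, exchange $r$ and $s$ in \S\ref{sec:application}.}
This braid depends only on the two orders, because the arrangements which keep each row in order form a convex set.
These braids consistently identify the ordered tensor products for all admissible orders, and the result is $X^{\otimes S}$.
For $S\subset T$, inserting $i$ at the new sites gives an isometry $X^{\otimes S}\to X^{\otimes T}$, which is independent of the order by naturality of $c$.

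We call $S$ \emph{disk-like} if the closed unit squares centered at its sites form a disk, and we then set $\fA(S):=\End(X^{\otimes S})$.
The inclusion $\fA(S)\subset\fA(T)$ places a coupon on this disk and identity strands at the other sites of $T$.
If $T$ is a square and $S$ is an initial or final segment of an admissible order on $T$, the other sites slide away without meeting the disk.
The inclusion is then $t\mapsto t\otimes1$ or $t\mapsto1\otimes t$, respectively.

The local algebras act by composition on the Hilbert spaces $\cK_x:=\varinjlim_T\cB(x,X^{\otimes T})$, with inner product $\tr(f^*g)$.
Let $\cP$ be the poset of cones in the plane, adjusted at finitely many sites as in \cite[\S2.1]{NPW}; it satisfies the geometric axioms, and its half-planes and quadrants need no adjustment.
For $\Delta\in\cP$, let $\fA(\Delta)$ be the $*$-algebra generated by the $\fA(S)$ with $S\subset\Delta$, and set $A_\Delta:=\fA(\Delta)''$ on $H:=\cK_1$.

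\begin{theorem}[{\cite[Thms.~4.8 and 4.9]{JNP}}]\label{thm:JNP}
The $A_\Delta$ form a $\cP$-net, and each is a finite direct sum of type $\mathrm I_\infty$ factors.
The local actions extend to make each $\cK_x$ a sector.
Extended to direct sums, $x\mapsto\cK_x$ is a unitary equivalence $\cK\colon\Hilb(\cB)^{\rm op}\to\SSS(A)$.
\end{theorem}

Since absorbing representations are nonzero, we tacitly omit the zero object of $\Hilb(\cB)$.

\section{Connes Fusion via Creation Operators}

Throughout this section, $(K,\pi)$, $(L,\sigma)$ and $(M,\tau)$ are sectors and $p\in\cP$.

\subsection{The action of the net}

\begin{definition}
The \emph{Connes fusion} $K\boxtimes_pL$ is the separated completion of $K\otimes L(p)$ for the form
\[
\langle\eta\otimes g|\zeta\otimes h\rangle:=\langle\eta|\pi_p(g^*h)\zeta\rangle.
\]
The \emph{creation operator} of $g\in L(p)$ is $R_g\colon K\to K\boxtimes_pL$, $\eta\mapsto\eta\otimes g$.
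\end{definition}

This space is denoted $K\boxtimes L(p)$ in \cite{FLPS}.
If $v\in L(p)$ is unitary, then $\eta\otimes g\mapsto\pi_p(v^*g)\eta$ is a form-preserving surjection onto $K$.
Hence the form is positive, $R_v$ is unitary, and
\begin{equation}\label{eq:creation}
R_g^*R_h=\pi_p(g^*h),\qquad R_{gt}=R_g\pi_p(t)\qquad(g,h\in L(p),\ t\in A_p).
\end{equation}

Call a unitary $v\in L(p)$ \emph{$q$-adapted} if $v\in L(e)$ for some $q$-indicator $e\le p$.
Such unitaries exist by \ref{GA1}, and for them $\sigma^v_q$ is an endomorphism of $A_q$.

\begin{lemma}\label{lem:transport}
For any $p,q\in\cP$, any $q$-adapted $v,w\in L(p)$, and all $x\in A_q$,
\[
\pi_p(w^*v)\,\pi_q(\sigma^v_q(x))=\pi_q(\sigma^w_q(x))\,\pi_p(w^*v).
\]
\end{lemma}

\begin{proof}
Write $v\sim w$ if this holds for all $x$.
As $\pi_p$ is a $*$-homomorphism, $\sim$ is an equivalence relation on the $q$-adapted unitaries.
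If $v,w\in L(y)$ for some $y\le p$, then $v\sim w$ in each of two cases.
\begin{enumerate}[label=(\roman*)]
\item If $y,q\le a$, apply $\pi_a$ to the identity $w^*v\,\sigma^v_q(x)=\sigma^w_q(x)\,w^*v$, whose factors lie in $A_y$ or $A_q$.
\item If $y\le q'$, then $\sigma^v_q=\sigma^w_q=\id$, and $\pi_y(w^*v)$ commutes with $\pi_q(x)$ by locality.
\end{enumerate}
Every $q$-indicator $y\le p$ falls under (i) with $a=q$ or under (ii).
We may therefore replace $v$ and $w$ by unitaries belonging to smaller, $q$-small indicators.
Join these indicators by a zig-zag as in \ref{GA3}, and choose unitaries $v_j\in L(z_j)$ with $v_1=v$ and $v_{n+1}=w$.
Each $y_j$ is $q$-small, so $v_j\sim v_{j+1}$ by (i).
\end{proof}

\begin{proposition}\label{prop:action}
There is a unique sector $(K\boxtimes_pL,\pi\boxtimes\sigma)$ such that
\begin{equation}\label{eq:action}
(\pi\boxtimes\sigma)_q(x)\,R_v=R_v\,\pi_q(\sigma^v_q(x))
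\end{equation}
for all $q\in\cP$, $x\in A_q$, and $q$-adapted $v\in L(p)$.
\end{proposition}

\begin{proof}
Since $R_v$ is unitary, \eqref{eq:action} defines a normal representation of $A_q$.
It is independent of $v$ by Lemma~\ref{lem:transport}, because $R_w^*R_v=\pi_p(w^*v)$.

Given $q_1,q_2$, two applications of \ref{GA1} give one $v$ adapted to both.
For $q_1\le q_2$, isotony then follows from isotony of $\pi$ and $\sigma$.
For $q_2=q_1'$, locality follows from locality of $\pi$.
Finally, $\pi_q$ is unitarily equivalent to the defining representation of $A_q$, so $\pi_q\circ\sigma^v_q\cong\sigma^v_q\cong\sigma_q$ is absorbing.
\end{proof}

\begin{corollary}\label{cor:rules}
Let $x\in A_q$.
\begin{enumerate}
\item If $p,q\le a$, then $R_g^*(\pi\boxtimes\sigma)_q(x)R_h=\pi_a(g^*\sigma_q(x)h)$ for all $g,h\in L(p)$.
\item If $d\le p,q'$, then $(\pi\boxtimes\sigma)_q(x)R_g=R_g\pi_q(x)$ for all $g\in L(d)$.
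\end{enumerate}
\end{corollary}

\begin{proof}
Write $R_g=R_v\pi_p(v^*g)$, and likewise for $R_h$, with $v$ $q$-adapted.
Then (1) follows from \eqref{eq:action} and multiplicativity of $\pi_a$.
For (2), take $v\in L(d)$, so that $\sigma^v_q=\id$ and $\pi_d(v^*g)$ commutes with $\pi_q(x)$.
\end{proof}

By \ref{GA1}, there is a $p$-indicator below $q'$, so one of these two rules applies to each $q$.
They are the right-sided form of the rules which define the action in \cite[Prop.~3.9]{FLPS}.
Thus our sector is the same as theirs.

\subsection{Monoidal structure}

For $f\in K(p)$ and $g\in L(p)$, define
\[
f\cdot g:=R_gf\colon H\to K\boxtimes_pL.
\]
Corollary~\ref{cor:rules}(2) with $d=e$ and $q=e'$ gives
\begin{equation}\label{eq:support}
K(e)\cdot L(e)\subseteq(K\boxtimes_pL)(e)\qquad(e\le p).
\end{equation}
If $u\in K(p)$ and $v\in L(p)$ are unitary, then so is $u\cdot v$.
When $v$ is $q$-adapted, \eqref{eq:action} reads
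\begin{equation}\label{eq:compose}
(\pi\boxtimes\sigma)_q^{\,u\cdot v}=\pi^u_q\circ\sigma^v_q.
\end{equation}
We repeatedly use two remarks.
Two maps out of an iterated fusion are equal once they agree after composing with one product of unitaries.
A map $K\to L$ which sends a unitary $u\colon H\to K$ to a unitary $v\colon H\to L$ is $A_q$-linear once $\pi^u_q=\sigma^v_q$.

\begin{proposition}\label{prop:monoidal}
$(\SSS,\boxtimes_p)$ is a $\rmW^*$-tensor category with unit $H$.
The tensor product of morphisms, the associator and the unitors are determined by
\[
(F\boxtimes G)(f\cdot g)=Ff\cdot Gg,\qquad
\alpha((f\cdot g)\cdot h)=f\cdot(g\cdot h),\qquad
\lambda(1\cdot f)=f=\rho(f\cdot1).
\]
\end{proposition}

\begin{proof}
\underline{Morphisms:}
Let $F\colon K\to\widetilde K$ and $G\colon(L,\sigma)\to(\widetilde L,\widetilde\sigma)$ be morphisms.
Set $F\boxtimes G:=R_{Gv}FR_v^*$ for a unitary $v\in L(p)$.
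Writing $g=vt$ and using \eqref{eq:creation}, we get $(F\boxtimes G)R_g=R_{Gg}F$ for all $g$.
This gives the stated formula and functoriality.
For unitaries $v\in L(p)$ and $w\in\widetilde L(p)$, we also get
\begin{equation}\label{eq:morphisms}
R_w^*(F\boxtimes G)R_v=F\,\pi_p(w^*Gv),
\end{equation}
so $\boxtimes$ is bilinear, separately normal and $*$-preserving.
Given $q$, take $v\in L(e)$ and $w\in\widetilde L(e)$ for one $q$-indicator $e\le p$.
Then $t=w^*Gv\in A_e$ intertwines $\sigma^v_q$ with $\widetilde\sigma^w_q$.
Hence $\pi_e(t)$ intertwines $\pi_q\circ\sigma^v_q$ with $\pi_q\circ\widetilde\sigma^w_q$: apply $\pi_q$ if $e\le q$, and use locality if $e\le q'$.
By \eqref{eq:action} and \eqref{eq:morphisms}, $F\boxtimes G$ is $A_q$-linear.

\underline{Associator and unitors:}
Corollary~\ref{cor:rules}(1) with $q=a=p$ gives
\[
(R_{h_1}R_{g_1})^*R_{h_2}R_{g_2}
=\pi_p\bigl(g_1^*\sigma_p(h_1^*h_2)g_2\bigr)
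=R_{g_1\cdot h_1}^*R_{g_2\cdot h_2}
\]
for $g_j\in L(p)$ and $h_j\in M(p)$.
So $\alpha R_hR_g:=R_{g\cdot h}$ defines an isometry.
Similarly, \eqref{eq:creation} shows that $\lambda R_f:=f$ defines an isometry $H\boxtimes_pK\to K$.
Taking $f,g,h$ unitary shows that both are onto.
Let $\rho:=R_1^*$.
These three unitaries satisfy the stated formulas.

Given $q$, choose unitaries $u\in K(e)$, $v\in L(e)$ and $w\in M(e)$ for one $q$-indicator $e\le p$.
By \eqref{eq:support} and \eqref{eq:compose}, both $(u\cdot v)\cdot w$ and $u\cdot(v\cdot w)$ pull the action of $A_q$ back to $\pi^u_q\circ\sigma^v_q\circ\tau^w_q$.
Likewise $1\cdot u$, $u\cdot1$ and $u$ all pull it back to $\pi^u_q$.
Thus $\alpha$, $\lambda$ and $\rho$ are morphisms.

\underline{Coherence:}
Naturality is immediate from the formulas.
Both sides of the pentagon send $((u_1\cdot u_2)\cdot u_3)\cdot u_4$ to $u_1\cdot(u_2\cdot(u_3\cdot u_4))$.
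Both sides of the triangle send $(u\cdot1)\cdot v$ to $u\cdot v$.
\end{proof}

\subsection{Braiding}

We first use Lemma~\ref{lem:transport} a second time.

\begin{lemma}\label{lem:commute}
If $d,e$ are disjoint $q$-indicators and $u\in K(d)$, $v\in L(e)$ are unitary, then the endomorphisms $\pi^u_q$ and $\sigma^v_q$ of $A_q$ commute.
\end{lemma}

\begin{proof}
If $d\le q'$ or $e\le q'$, one of them is the identity.
Otherwise $e\le q$, so $d$ and $q'$ are both $q$-indicators below $e'$.
Choose a unitary $w\in K(q')$ and set $t=u^*w\in A_{e'}$.
Then $\pi^w_q=\id$, $\pi^u_q=\Ad t$ on $A_q$, and $\sigma^v_{e'}(t)=t$.
Apply Lemma~\ref{lem:transport} with $e'$ in place of $p$ and with $(H,\sigma^v),(K,\pi)$ in place of $(K,\pi),(L,\sigma)$.
For the unitaries $w$ and $u$, it gives $t\,\sigma^v_q(x)=\sigma^v_q(\pi^u_q(x))\,t$.
That is, $\pi^u_q(\sigma^v_q(x))=\sigma^v_q(\pi^u_q(x))$.
\end{proof}

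\begin{proposition}\label{prop:braiding}
For each splitting $(r,s)$ of $p$, there is a unique unitary braiding $\beta$ on $(\SSS,\boxtimes_p)$ with
\[
\beta_{K,L}(f\cdot g)=g\cdot f\qquad(f\in K(r),\ g\in L(s)).
\]
\end{proposition}

\begin{proof}
Choose unitaries $u\in K(r)$ and $v\in L(s)$, and set $\beta:=(v\cdot u)(u\cdot v)^*$.
Write $f=ut_1$ and $g=vt_2$ with $t_1\in A_r$ and $t_2\in A_s$.
Since $u$ is $A_s$-linear and $v$ is $A_r$-linear, \eqref{eq:creation} gives
\[
f\cdot g=(u\cdot v)t_2t_1,\qquad g\cdot f=(v\cdot u)t_1t_2.
\]
As $t_1$ and $t_2$ commute, the formula holds for all $f,g$.
In particular, $\beta$ is natural and independent of $u,v$.
Given $q$, we may thus take $u\in K(d)$ and $v\in L(e)$ for $q$-indicators $d\le r$ and $e\le s$.
Then $\beta$ is $A_q$-linear by \eqref{eq:compose} and Lemma~\ref{lem:commute}.

For the first hexagon, take unitaries $u\in K(r)$, $v\in L(s)$ and $w\in M(s)$.
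Then $v\cdot w\in(L\boxtimes_pM)(s)$ by \eqref{eq:support}, and the two paths are
\begin{align*}
(u\cdot v)\cdot w&\mapsto u\cdot(v\cdot w)\mapsto(v\cdot w)\cdot u\mapsto v\cdot(w\cdot u),\\
(u\cdot v)\cdot w&\mapsto(v\cdot u)\cdot w\mapsto v\cdot(u\cdot w)\mapsto v\cdot(w\cdot u).
\end{align*}
For the second hexagon, take $v\in L(r)$ instead.
Then $u\cdot v\in(K\boxtimes_pL)(r)$, and both paths send $u\cdot(v\cdot w)$ to $(w\cdot u)\cdot v$.
\end{proof}

The formulas in Propositions~\ref{prop:monoidal} and~\ref{prop:braiding} are those of \cite[\S3]{FLPS}, where $f\cdot g$ is written $f(-)\otimes g$.

\section{Comparison with Localized Sectors}

Let $\SSS_p\subset\SSS$ be the full subcategory of sectors $H_\pi=(H,\pi)$ with $\pi_{p'}=\id$.
For these sectors $H_\pi(p)=A_p$, and morphisms between them lie in $A_p$.
The tensor product and braiding of \cite{BBC} are given by
\begin{align}
(\pi\circ_p\sigma)_q&:=\Ad\bigl(u\,\pi^u_p(v)\bigr)\circ\pi^u_q\circ\sigma^v_q,
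\qquad\qquad F\circ_pG:=F\,\pi_p(G),\label{eq:circ}\\
\gamma_{\pi,\sigma}&:=\sigma_p(u)\,v\,u^*\,\pi_p(v^*),\label{eq:gamma}
\end{align}
with identity associator and unitors.
In \eqref{eq:circ}, $F$ has source $\pi$, and $u\in H_\pi(e)$, $v\in H_\sigma(e)$ are unitaries for a $q$-small $q$-indicator $e\le p$.
In \eqref{eq:gamma}, $u\in H_\pi(r)$ and $v\in H_\sigma(s)$ are unitaries for the splitting $(r,s)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:monoidal} and~\ref{prop:braiding}, $(\SSS,\boxtimes_p)$ is a braided $\rmW^*$-tensor category.
The inclusion of $\SSS_p$ is a unitary equivalence, because any unitary $u\in K(p)$ identifies $(K,\pi)$ with $(H,\pi^u)\in\SSS_p$.
For $\pi,\sigma\in\SSS_p$, consider the unitary
\[
\nu:=R_1^*\colon H_\pi\boxtimes_pH_\sigma\to H,
\qquad\text{which satisfies}\qquad
\nu(f\cdot g)=\pi_p(g)f.
\]
For $u,v$ as in \eqref{eq:circ}, we have $\nu(u\cdot v)=u\,\pi^u_p(v)$.
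So \eqref{eq:compose} says that
\[
\Ad\nu\circ(\pi\boxtimes\sigma)_q=(\pi\circ_p\sigma)_q.
\]
Hence $\pi\circ_p\sigma$ is a well-defined sector, and $\nu$ is an isomorphism onto it.
It lies in $\SSS_p$, since $\nu^*=1\cdot1$ is $A_{p'}$-linear.
Taking $v=w=1$ in \eqref{eq:morphisms} shows that $\nu(F\boxtimes G)\nu^*=F\circ_pG$.

Since $\nu(1\cdot1)=1$, both $\nu(\nu\boxtimes\id)$ and $\nu(\id\boxtimes\nu)\alpha$ send $(1\cdot1)\cdot1$ to $1$, so they are equal.
Likewise $\lambda$ and $\rho$ send $1\cdot1$ to $1$, so they equal $\nu$.
Finally, for $u,v$ as in \eqref{eq:gamma},
\[
\nu\beta\nu^*\,\pi_p(v)u=\nu\beta(u\cdot v)=\nu(v\cdot u)=\sigma_p(u)v,
\]
so $\nu\beta\nu^*=\gamma$.
Thus $(\SSS_p,\circ_p,\gamma)$ is a strict braided $\rmW^*$-tensor category, and $\nu^*$ is a unitary braided tensorator for its inclusion into $\SSS$.
\end{proof}

\begin{remark}\label{rem:choices}
If $p\le\widetilde p$, then $R_g\mapsto R_g$ defines a unitary $K\boxtimes_pL\to K\boxtimes_{\widetilde p}L$.
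It is a morphism by \eqref{eq:action}, and it preserves the products $f\cdot g$.
It therefore makes the identity functor a braided equivalence, when the same splitting is used on both sides.
Exchanging $r$ and $s$ replaces $\beta_{K,L}$ by the reverse braiding $\beta_{L,K}^{-1}$.

Any two elements of $\cP$ are joined by a zig-zag \cite[Lem.~1.1]{BBC}, and two splittings of $p$ give equal or mutually reverse braidings $\gamma$ \cite[\S4]{BBC}.
So up to reversal, the braided structure on $\SSS$ can be computed from any $p$ and any splitting.
The left-sided fusion $K(p)\boxtimes L$ of \cite{FLPS} is $L\boxtimes_pK$ with its factors flipped.
It gives the monoidal opposite category, which is braided equivalent to ours with tensorator $\beta$ \cite{JS}.
\end{remark}

\section{Application to Braided Categorical Nets}\label{sec:application}

We return to the net of \S\ref{sec:example}.
For any $\Delta\subseteq\bbZ^2$, take the inductive limit along the isometries which insert $i$:
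\[
Y_\Delta:=\varinjlim_nX^{\otimes(\Delta\cap[-n,n]^2)}\in\Hilb(\cB),\qquad Y:=Y_{\bbZ^2}.
\]
The local algebras act on $Y$, and $\cK_x=\Hom(x,Y)$ for $x\in\cB$.

Write $\Delta\prec\Gamma$ if in each row, all sites of $\Delta$ lie strictly to the left of all sites of $\Gamma$.
In this case admissible orders can be concatenated, which identifies $Y_{\Delta\cup\Gamma}$ with $Y_\Delta\otimes Y_\Gamma$.
These identifications are associative.
We only need them for the following \emph{left cones}:
\[
\Lambda_m:=\{(j,k):j\le-m\}\quad(m\ge0),\qquad
r:=\{(j,k):j\le0,\ k<0\},\qquad
s:=\{(j,k):j\le0,\ k\ge0\}.
\]
By Remark~\ref{rem:choices}, we may use fusion over $\Lambda:=\Lambda_0$ and the splitting $(r,s)$.

A left cone $\Delta$ satisfies $\Delta\prec\Delta'$, and both $\Delta$ and $\Delta'$ meet large squares in disk-like regions.
The description of the inclusions in \S\ref{sec:example} therefore gives
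\begin{equation}\label{eq:factor}
Y=Y_\Delta\otimes Y_{\Delta'},\qquad
\fA(\Delta)\subseteq\End(Y_\Delta)\otimes1,\qquad
\fA(\Delta')\subseteq1\otimes\End(Y_{\Delta'}).
\end{equation}
The quadrants $r$ and $s$ share no row, so both $r\prec s$ and $s\prec r$.
In passing from one order to the other, every strand of $r$ crosses over every strand of $s$.
Hence
\begin{equation}\label{eq:swap}
\text{the composite}\quad Y_r\otimes Y_s\cong Y_\Lambda\cong Y_s\otimes Y_r\quad\text{is}\quad c_{Y_r,Y_s}.
\end{equation}

It is convenient to make $\cK$ covariant.
For $x\in\Hilb(\cB)$, define the Hilbert space
\[
E_x:=\Hom(1,x\otimes Y).
\]
A local operator $t$ acts on it by $1_x\otimes t$, and a morphism $f\colon x\to y$ induces $E_f:=f\otimes1_Y$.
Note that $E_1=H$.
Let $D\colon\Hilb(\cB)^{\rm op}\to\Hilb(\cB)$ be the unitary equivalence which sends $\bigoplus H_b\otimes b$ to $\bigoplus\overline{H_b}\otimes\overline b$ and transposes morphisms.
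Frobenius reciprocity with standard duals gives unitaries $\cK_x\cong E_{\overline x}$, natural in $x$ and compatible with the local actions.
Thus $\cK\cong E\circ D$, and by Theorem~\ref{thm:JNP}, $E\colon\Hilb(\cB)\to\SSS(A)$ is a unitary equivalence.

We give $\Hilb(\cB)^{\rm op}$ the braiding $x\otimes y\to y\otimes x$ represented by $c_{y,x}$; for the other convention $c_{x,y}^{-1}$, exchange $r$ and $s$.
The transpose of $c_{x,y}$ is $c_{\overline x,\overline y}$.
So $D$ is braided monoidal, with unitary tensorator $c\colon\overline x\otimes\overline y\to\overline y\otimes\overline x\cong\overline{x\otimes y}$.
It remains to make $E$ braided monoidal.

For a left cone $\Delta$, put
\[
\cC_y(\Delta):=\Hom(Y_\Delta,y\otimes Y_\Delta)\otimes1_{Y_{\Delta'}}\subseteq\Hom(Y,y\otimes Y).
\]
Since $Y=Y_\Delta\otimes Y_{\Lambda\setminus\Delta}\otimes Y_{\Lambda'}$, we have $\cC_y(\Delta)\subseteq\cC_y(\Lambda)$.
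For $V\colon Y\to y\otimes Y$, let $\widehat V\colon H\to E_y$ denote composition with $V$.

\begin{lemma}\label{lem:charged}
Let $\Delta$ be a left cone.
\begin{enumerate}
\item $T\mapsto\widehat T$ is an isomorphism $\cC_1(\Delta)\to A_\Delta$, and $\widehat T$ acts on the sector $E_x$ as $1_x\otimes T$.
\item For $y\ne0$, $\cC_y(\Delta)$ contains a unitary, and $V\mapsto\widehat V$ is a bijection $\cC_y(\Delta)\to E_y(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, every $V\in\cC_y(\Delta)$ intertwines $\fA(\Delta')$, so $\widehat V\in E_y(\Delta)$ by normality.
For $y=1$, Haag duality shows that we get a normal $*$-homomorphism $\cC_1(\Delta)\cong\End(Y_\Delta)\to A_\Delta$.
Its range is weakly closed and contains $\fA(\Delta)$, so it is onto.
It is injective because $H=\Hom(1,Y_\Delta\otimes Y_{\Delta'})$ and $Y_{\Delta'}$ contains every simple object.
The two normal actions in (1) agree on the $\sigma$-weakly dense subalgebra $\fA(\Delta)$, so they are equal.

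Every simple object occurs in $Y_\Delta$.
Since $\End(Y_\Delta)\cong A_\Delta$ is a sum of type $\mathrm I_\infty$ factors, each occurs with countably infinite multiplicity.
By Frobenius reciprocity, the same holds for $y\otimes Y_\Delta$.
So there is a unitary $V\in\cC_y(\Delta)$.
Now $\cC_y(\Delta)=V\cC_1(\Delta)$ and $E_y(\Delta)=\widehat VA_\Delta$, and (2) follows from (1).
\end{proof}

\begin{proposition}\label{prop:tensorator}
There is a unitary morphism of sectors $\phi_{x,y}\colon E_x\boxtimes_\Lambda E_y\to E_{x\otimes y}$ with
\[
\phi_{x,y}R_{\widehat V}\,\xi=(1_x\otimes V)\,\xi\qquad(\xi\in E_x,\ V\in\cC_y(\Lambda)).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:creation} and Lemma~\ref{lem:charged}, $R_{\widehat V}^*R_{\widehat W}$ acts on $E_x$ as $1_x\otimes V^*W$.
So the formula defines an isometry $\phi$, which is onto because $V$ can be chosen unitary.

Let $\Delta$ be an arbitrary cone and $t\in\fA(\Delta)$.
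Choose $m$ so large that $t\in\fA(\Lambda_m')$, and choose a $\Delta$-indicator $e\le\Lambda_m$ and a unitary $v\in E_y(e)$.
By Lemma~\ref{lem:charged}, $v=\widehat V$ for some $V\in\cC_y(\Lambda_m)$, and $Vt=(1_y\otimes t)V$ by \eqref{eq:factor}.
Hence \eqref{eq:action} reduces to $tR_v=R_vt$, where $t$ acts through $A_\Delta$, and
\[
\phi\,t\,R_v=(1_x\otimes V)(1_x\otimes t)=(1_{x\otimes y}\otimes t)(1_x\otimes V)=t\,\phi\,R_v.
\]
Since $R_v$ is unitary, $\phi$ intertwines $\fA(\Delta)$, and by normality it intertwines $A_\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show that $\phi$ is a braided tensorator for $E$.
For $U\in\cC_x(\Lambda)$ and $V\in\cC_y(\Lambda)$, we have
\begin{equation}\label{eq:phi}
\phi_{x,y}(\widehat U\cdot\widehat V)=\bigl((1_x\otimes V)U\bigr)^{\wedge},
\qquad\qquad(1_x\otimes V)U\in\cC_{x\otimes y}(\Lambda).
\end{equation}
As before, it suffices to test each axiom on one product of unitaries.
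Both sides of the naturality square for morphisms $f,g$ send $\widehat U\cdot\widehat V$ to $\bigl((f\otimes g\otimes1_Y)(1_x\otimes V)U\bigr)^\wedge$.
Both sides of the associativity axiom send $(\widehat U\cdot\widehat V)\cdot\widehat W$ to $\bigl((1_{x\otimes y}\otimes W)(1_x\otimes V)U\bigr)^\wedge$.
Taking $U=1$ or $V=1$ in \eqref{eq:phi} gives $\phi_{1,y}=\lambda$ and $\phi_{x,1}=\rho$.

For the braiding, choose unitaries $U_0\colon Y_r\to x\otimes Y_r$ and $V_0\colon Y_s\to y\otimes Y_s$, and let $U\in\cC_x(r)$ and $V\in\cC_y(s)$ be the corresponding elements.
Write $Y_\Lambda=Y_r\otimes Y_s$, and omit the factor $Y_{\Lambda'}$, on which everything acts as the identity.
Then $U=U_0\otimes1$, while \eqref{eq:swap} and naturality of $c$ give
\[
V=(1_y\otimes c_{Y_r,Y_s}^{-1})(V_0\otimes1)\,c_{Y_r,Y_s}=(c_{Y_r,y}\otimes1)(1\otimes V_0).
\]
Using naturality once more, and then the hexagon axiom,
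\begin{align*}
(1_y\otimes U)V
&=(c_{x\otimes Y_r,\,y}\otimes1)(U_0\otimes V_0)\\
&=(c_{x,y}\otimes1)(1_x\otimes c_{Y_r,y}\otimes1)(U_0\otimes V_0)
=(c_{x,y}\otimes1)(1_x\otimes V)U.
\end{align*}
Since $\widehat U\in E_x(r)$ and $\widehat V\in E_y(s)$, we have $\beta(\widehat U\cdot\widehat V)=\widehat V\cdot\widehat U$.
By \eqref{eq:phi}, the last display says that $\phi_{y,x}\,\beta$ and $E_{c_{x,y}}\,\phi_{x,y}$ agree on the unitary $\widehat U\cdot\widehat V$, so they are equal.
Thus $E$, and with it $\cK\cong E\circ D$, is a braided monoidal equivalence with unitary tensorator.
\end{proof}

\end{document}
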